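# Stick-Slip of Relaxing Disordered Interfaces in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

We study an elastic interface with slow internal relaxation, pulled by a spring of stiffness $k_0$ through identical, randomly placed wells. Stick-slip has been derived for this model only in the fully connected case, and finite-dimensional simulations find it only in 2D with long-range elasticity. We prove that, under soft loading, it occurs in every dimension $D$ and for every range exponent $0<\alpha\le2$. For short-range elasticity any amount of relaxation suffices: almost all slip comes from system-spanning events, whose force drop cannot decay as a power of the size. For strong relaxation we solve the cycle for all kernels and find a finite amplitude. In both cases the avalanche cutoff reaches $k_0^{-(1+D/\alpha)+o(1)}$ near the elastic length. Assuming standard scaling for the *overdamped* interface, the strong-relaxation cycle persists at sizes far beyond that length.

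A slowly driven elastic interface in a random medium advances by avalanches. When the dynamics is overdamped, configurations cannot overtake one another [1], and the avalanches are those of the depinning critical point [2]. The force drop in a single event then vanishes as a power of the system size.

Inertia, stress overshoots and relaxation break this ordering. Fully connected models develop stick-slip cycles [3–5]. In finite dimensions, large events are known to deplete the nearly unstable sites [6, 7], and a non-additive overshoot produces hysteresis through an exact mapping [8]. For slow relaxation the evidence is numerical. Jagla, Landes and Rosso [3] observed local stress cycles of finite amplitude in 2D. Petrillo, Jagla, Lippiello and Rosso [9] found global stick-slip for 2D long-range elasticity, and only finite, anomalously large avalanches for short-range elasticity and in 1D. An aging model shows global oscillations in 2D without system-spanning events [5].

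This leaves two questions. (i) Does arbitrarily weak relaxation destroy depinning criticality, or is the anomaly a crossover? (ii) Does stick-slip require a particular dimension and interaction range?

In this work we address both with proofs, to our knowledge the first for this model in finite dimensions. The results are asymptotic and hold in the ranges of size, stiffness and duration stated below. They do not settle the limit of infinite size with all other parameters fixed. Proofs are in the Supplementary Information.

*The model.* We use the slow-dissipation dynamics of Ref. [9] on a periodic lattice of $N=L^D$ blocks with positions $h_i$. Let $(\Delta h)_i=\sum_jG_{ij}(h_j-h_i)$, with $\sum_jG_{ij}=1$. The kernel is either $G_{ij}\propto|i-j|^{-D-\alpha}$ with $0<\alpha<2$, or nearest-neighbor, denoted $\alpha=2$. The nearest-neighbor coupling is $g$.

The disorder is that of Refs. [3, 4]. Each block meets narrow wells at the points of an independent Poisson process of unit density, and all wells have the same threshold $\sigma^{\rm th}$. (Ref. [9] uses unit spacings and random thresholds.)

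Let $\Theta\in(0,1)$ be the relaxation strength, $\eta=1-\Theta$ and $M=k_0-\Delta$. In a relaxed state, the *gap* of block $i$ is

$$x_i=\sigma^{\rm th}-k_0(w-h_i)-\eta(\Delta h)_i\ge0. \tag{1}$$

The global force is $F=\sigma^{\rm th}-\bar x$, where a bar denotes the spatial mean. The dynamics has three steps.

*Drive:* The load $w$ increases until a gap vanishes. Each block with zero gap is a hypocenter and jumps to its next well.

*Avalanche:* Blocks with negative gap jump until none is left. The full kernel acts during this stage, so a slip field $u$ produces the gaps $y=x+Mu$. The size is $S=\sum_iu_i$, and $F$ drops by $k_0S/N$.

*Relaxation:* A fraction $\Theta$ of the elastic transfer is undone, leaving the gaps $x'=x+k_0u-\eta\Delta u$.

A *run* increases $w$ by $W$, and $S_{\max}=\sum S^2/\sum S$, summed over the run. We set

$$\mathcal N=LW/k_0,\qquad \Lambda=\ln^2\mathcal N.$$

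Throughout, $k_0\le1$, $L\ge2\Lambda$, $W\ge\Lambda^2/k_0$, and $\mathcal N$ is sufficiently large. The initial state is relaxed, has gaps at most $\Lambda$, and is independent of the wells ahead of it.

*Results–* We first recall the depinning model, $\Theta=0$. Its steady state is, up to translation, the lowest configuration $H$ of wells with $MH\ge0$. Scaling theory [2] gives an elastic length $\ell=k_0^{-1/\alpha}$, height fluctuations $\ell^\zeta$ with $\zeta<\alpha$, and $S_{\max}\sim k_0^{-\sigma}$ with $\sigma=(D+\zeta)/\alpha$. At $L\simeq\ell$ the largest avalanches span the system, but they lower $F$ only by $L^{\zeta-\alpha}$. Stick-slip is therefore identified by the size of the force drop.

With relaxation, the update of the gaps can be rewritten as

$$x'=\eta\,y+\Theta\,(x+k_0u). \tag{2}$$

All terms are nonnegative, so there are no aftershocks, as noted in Ref. [3]. Moreover $x'\ge\eta y$ and $x'\ge\Theta x$. Avalanches can thus bring a block close to threshold only by leaving it close to threshold many times in a row. We show that this essentially never happens. The drive must close the gap instead, which takes a long time.

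**Theorem 1 (short range, any relaxation).** *Fix $D\ge1$, $\alpha=2$ and $0<\Theta<1$. Put*

$$m=\big\lceil6(D+2)\sqrt{\ln\mathcal N}\,\big\rceil,\qquad \epsilon=\eta\,\Theta^m e^{-\sqrt{\ln\mathcal N}}. \tag{3}$$

*With probability at least $1-1/\mathcal N$, the following hold.*

*(a) For every avalanche after an initial drive $\epsilon/k_0$, the preceding drive $\epsilon/k_0$ contains an interval of length $\epsilon/(mk_0)$ in which neither the hypocenter nor its neighbors moved.*

*(b) If $k_0L^2\le\epsilon^2$, all but a fraction $2/m$ of the slip is carried by avalanches that move every block and lower $F$ by at least $\epsilon/m^2$. Moreover,*

$$\frac{\epsilon}{2m^2}\,\frac{L^D}{k_0}\le S_{\max}\le\Lambda\,\frac{L^D}{k_0}. \tag{4}$$

Note that $\epsilon=\exp[-O(\sqrt{\ln\mathcal N})]$ decays more slowly than any power.

Part (a) applies also when $L\gg\ell$. If $L$ and $W$ are arbitrary fixed powers of $1/k_0$, the local spring force $k_0(w-h_i)$ at every hypocenter has swept a range $k_0^{o(1)}$. In a conventional critical state with $\zeta<2$, this force stays within $k_0^{1-\zeta/2}$ of a constant, up to logarithms. Any $\Theta>0$ therefore destroys such a state, in every dimension.

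Part (b) gives force drops $L^{-o(1)}$ when $1/k_0$ and $W$ are powers of $L$, against $L^{\zeta-2}$ at depinning.

We now turn to general kernels, for which strong relaxation makes the cycle solvable. Write ${\rm osc}\,f=\max f-\min f$.

**Theorem 2 (any range, strong relaxation).** *Fix $D\ge1$ and $0<\alpha\le2$, and start from a flat interface. Suppose that $k_0^{1/4}\le\eta\le\Lambda^{-10(D+3)}$, and that the overdamped state satisfies*

$${\rm Prob}\,(k_0\,{\rm osc}\,H>\eta^4)\le\mathcal N^{-3}. \tag{5}$$

*Condition (5) always holds if $k_0L^\alpha\le\eta^4/\Lambda^2$. With probability at least $1-1/\mathcal N$, the following hold.*

*(a) Every avalanche either moves all blocks, or moves none by more than $\eta^{3/10}$.*

*(b) Those that move some block by more than $\eta^{3/10}$ start at $F\ge\sigma^{\rm th}-\eta^{2/5}$ and stop at $F\le\sigma^{\rm th}-g/(2e)$.*

*(c) Their final gaps $y$ coincide, under a suitable coupling, with independent copies of the overdamped gaps $MH$.*

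*In particular $cL^D/k_0\le S_{\max}\le\Lambda L^D/k_0$, with $c>0$ depending only on $D$ and $\alpha$.*

The force thus oscillates between the depinning force of the rigid interface and $\sigma^{\rm th}$, the threshold of the fully relaxed one. Ref. [9] observed such rigid and soft turning points for $D=2$, $\alpha=1$. Here they are derived for all $D$ and $\alpha$.

Condition (5) involves only the depinning model. Suppose that, as expected there, $H_i$ has stretched-exponential tails on the scale $\ell^\zeta$. We do not prove this. Then (5) holds once $k_0$ is a large enough power of $\eta$. In that case $\ell$ is a power of $1/\eta$, while Theorem 2 covers sizes and durations up to $\exp(\eta^{-c})$. Under this assumption, even a 1D chain stays synchronized far beyond its elastic length.

Without this assumption, both theorems reach sizes $L=\ell^{1-o(1)}$. In Theorem 2, take $\eta=\Lambda^{-10(D+3)}$. At these sizes, and for $W$ a power of $1/k_0$,

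$$S_{\max}=k_0^{-(1+D/\alpha)+o(1)}. \tag{6}$$

This is the scaling of a crack with constant stress drop: a slip $1/k_0$ over an area $\ell^D$.

TABLE I. Cutoff exponent. The first two rows are from Ref. [9] and refer to large systems. The last row refers to $L=\ell^{1-o(1)}$ and, for $\alpha=1$, to strong relaxation.

| $(D,\alpha)$ | $(1,1)$ | $(2,1)$ | $(1,2)$ | $(2,2)$ |
|---|---|---|---|---|
| Depinning | 1.38 | 2 | 1.125 | 1.38 |
| Simulations, $\Theta=0.5$ | 2.05(5) | diverges at $k_c>0$ | 1.35(1) | 2.10(2) |
| Eq. (6) | 2 | 3 | 3/2 | 2 |

Two of the three measured exponents are close to Eq. (6), and the 1D short-range value is lower. The comparison is only indicative, because the simulations use a different disorder and larger $L/\ell$.

In summary, relaxation averages the gaps over successive avalanches and so removes the blocks that trigger depinning avalanches. For short-range elasticity this destroys ordinary criticality at any $\Theta>0$. Under soft loading it produces system-spanning stick-slip in every dimension, and for every range when relaxation is strong.

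The proofs need identical thresholds, since random ones add a term of either sign to Eq. (2). They do not cover long-range kernels at moderate $\Theta$, or fast dissipation. Proving that $k_c>0$ in an infinite system remains open.

# Supplementary Information

We write $k=k_0$, $\|\cdot\|$ for the sup norm and its operator norm, and $|v|=\sum_jv_j$. Constants $c,C>0$ depend only on $D$ and $\alpha$. An event is *negligible* if its probability is at most $e^{-c\Lambda}$. A union of $\mathcal N^C$ negligible events is negligible.

## I. PRELIMINARY BOUNDS

*Least action.* Call $u$ admissible if each $u_i$ is zero or the distance to a well ahead, $u_i>0$ at the hypocenters, and $x+Mu\ge0$. The off-diagonal entries of $M$ are nonpositive. Hence the minimum of two solutions of $x+Mu\ge0$ is a solution, and no block can be the first to pass an admissible field. The avalanche is therefore the smallest admissible field, whatever the order of the jumps [1].

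We reveal the wells one jump at a time. The jumps are then independent unit exponentials, and the wells ahead remain Poisson.

*Gaps.* Suppose no jump so far exceeds $\Lambda/2$. Then

$$y_i\le\Lambda\ \text{ if }u_i>0,\qquad ku\le\Lambda,\qquad x\le\frac\Lambda\eta,\qquad 0\le\sigma^{\rm th}-k(w-h_i)\le\frac\Lambda\eta. \tag{S1}$$

Indeed, a jump $z$ raises a nonpositive gap by $(1+k)z\le\Lambda$, and jumps of other blocks lower it. At a maximum of $u$ we have $ku_i\le(Mu)_i\le\Lambda$, at every stage of the avalanche. By Eq. (2), a block that slips gets $x_i'\le\eta\Lambda+\Theta(\Lambda/\eta+\Lambda)=\Lambda/\eta$, while the other gaps do not increase. Finally, Eq. (1) gives $\sigma^{\rm th}-k(w-h)=k(k-\eta\Delta)^{-1}x$, which is a weighted average of $x$.

By (S1), each block travels at most $W+2\Lambda/(\eta k)$. Outside a negligible event, these ranges hold fewer than $\mathcal N^{D+2}$ wells in total. A jump longer than $\Lambda/2$ during the run is therefore negligible. We stop the run if one occurs.

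*Random walk.* Let $p_t=e^{t\Delta}$. For nearest neighbors, the local limit theorem gives

$$p_{r^2}(i,j)\ge cr^{-D}\quad\text{for }r\ge1,\ |i-j|_\infty\le r. \tag{S2}$$

The walk mixes on the torus in time $O(L^\alpha)$. This is standard for $\alpha=2$, and follows from $G_{ij}\ge cL^{-\alpha}/N$ for $\alpha<2$. Since $f-\bar f=-\int_0^\infty p_t\Delta f\,dt$,

$${\rm osc}\,f\le CL^\alpha\|\Delta f\|. \tag{S3}$$

*Counting.* We use a first-moment count of pinned states, in the spirit of Refs. [10, 11]. Fix $u$ outside a set $A$, and let $M_A$ be the principal submatrix of $M$ on $A$. The wells have unit density and $u_A\mapsto y_A$ is affine. Hence, for any region $\mathcal B$,

$$\mathbb E\,\#\{\text{choices of wells on }A\text{ with }y_A\in\mathcal B\}\le\frac{{\rm vol}\,\mathcal B}{\det M_A}. \tag{S4}$$

By the matrix-tree theorem, $\det M_A$ is a sum of nonnegative weights of rooted forests. Keeping one nearest-neighbor forest gives $\det M_A\ge g^{|A|}$ for a proper subset $A$, and $\det M\ge kg^{N-1}$.

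## II. SHORT-RANGE ELASTICITY

An avalanche *touches* $i$ if it moves $i$ or one of its neighbors. Let $\delta=e^{-\sqrt{\ln\mathcal N}}$, which is smaller than any fixed power of $1/\Lambda$.

**Lemma 1.** *Pause an avalanche just before it first touches $i$. Whatever the history, the probability that it ends with $y_i<\delta$, without the run being stopped, is at most $\delta^{1/3}$.*

As in Wegner's estimate for disordered spectra [12], we show that a small deformation of the disorder moves $y_i$ away from zero at little cost in probability.

*Proof.* Let $x$ now denote the gaps at the pause, some of which may be negative, and $u$ the remaining slip. It is the smallest admissible field for $x$, with positivity required only at hypocenters that have not yet moved. Let $\mathcal A=\{j:u_j>0\}$. A *border* block lies outside $\mathcal A$ and has a neighbor in $\mathcal A$. Block $i$ is in $\mathcal A$ or on the border.

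*Step 1: border gaps.* Until a block $j$ moves, each jump of a neighbor lowers its gap by $g$ times a fresh exponential. The successive values are points of a Poisson process of density $1/g$. Thus

$${\rm Prob}\,(j\text{ is a border block and }y_j\le s)\le s/g. \tag{S5}$$

In particular, the case $i\notin\mathcal A$ contributes at most $\delta/g$.

*Step 2: absorbing blocks.* Let $r=\lceil\Lambda\rceil$ and $\beta=\Lambda^{-4}$. Call $j$ absorbing if $j\notin\mathcal A$ or $y_j\ge\beta$. We claim that, outside a negligible event, at least half of every cube of side $r$ is absorbing.

Such a cube has $2Dr^{D-1}$ outer neighbors. By (S1), each has slip zero or sits at a well within distance $\Lambda/k$. Inside the cube there are $3^{r^D}$ ways to label the blocks as unmoved, moved with $y<\beta$, or moved with $\beta\le y\le\Lambda$. By (S4), the probability that more than half are not absorbing is at most

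$$\Big(\frac{2\Lambda}{k}\Big)^{2Dr^{D-1}}\Big(\frac{3\Lambda\sqrt\beta}{g}\Big)^{r^D}\le e^{-\Lambda},$$

where we used $\ln(2\Lambda/k)\le\sqrt\Lambda$. A union over the cubes proves the claim.

*Step 3: density of the slip.* Fix $\mathcal A$. Let $K_{\mathcal A}$ be the set of real fields that are positive on $\mathcal A$, zero elsewhere, and satisfy $x+Mu\ge0$. By the Mecke formula for Poisson processes, the slip has a density $f(u)$ on $K_{\mathcal A}$. It equals the probability that, once wells are added at $u$, there is no smaller admissible field.

If $v\ge0$ and $u,u+v\in K_{\mathcal A}$, then

$$f(u+v)\ge e^{-|v|}f(u). \tag{S6}$$

To see this, suppose that the event defining $f(u)$ holds and that the intervals $[u_j,u_j+v_j]$ contain no wells. These two events are independent, and the second has probability $e^{-|v|}$. Let $u'\le u+v$ be admissible once wells are added at $u+v$. Then $\min(u',u)$ is admissible once wells are added at $u$, so it equals $u$. Hence $u'\ge u$, and the empty intervals force $u'=u+v$.

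*Step 4: a flow that opens the gap.* For $i\in\mathcal A$, let $X$ be the diagonal matrix on $\mathcal A$ with $X_{ii}=0$ and $X_{jj}=y_j$ otherwise. Consider the smooth flow

$$\dot u=v(u)=(M_{\mathcal A}+X)^{-1}e_i,$$

where $e_i$ is the unit vector at $i$ and $v=0$ outside $\mathcal A$. It acts on the gaps by

$$\dot y_i=1,\qquad \dot y_j=-y_jv_j\ \ (j\in\mathcal A\setminus\{i\}),\qquad \dot y_j=-(Gv)_j\ \ (j\notin\mathcal A). \tag{S7}$$

Start a random walk at $i$. Kill it at rate $k+X_{jj}$ while it is at $j$, and as soon as it leaves $\mathcal A$. Then $v_j\ge0$ is its mean time at $j$, and $|v|$ is its mean lifetime. For $j\notin\mathcal A$, $(Gv)_j$ is the probability that it exits at $j$.

Suppose that the conclusion of Step 2 holds initially, and that the absorbing blocks in $\mathcal A$ still have gaps at least $\beta/2$. By (S2), the walk is killed with probability at least $c\beta$ in each time span $r^2+1$. It therefore survives a time $t$ with probability at most $2e^{-t/B}$, where $B=C\Lambda^6$. This gives $|v|\le2B$.

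Let $R=B\Lambda$. To travel a distance $R$, the walk must survive a time $R/3$ or make $R$ jumps within that time. This has probability at most $3e^{-\Lambda/3}$.

Define $\mathcal G_{\mathcal A}\subset K_{\mathcal A}$ by four conditions:

- $y_i<\delta$;
- the conclusion of Step 2 holds;
- border gaps within distance $R$ of $i$ exceed $\sqrt\delta$;
- all border gaps exceed $e^{-\Lambda/3}$.

Run the flow from $\mathcal G_{\mathcal A}$ for a time $t\le\sqrt\delta$. By (S7), gaps in $\mathcal A$ keep at least a fraction $e^{-2Bt}>1/2$ of their value, so the bounds above persist by continuity. Near border gaps lose at most $t$, and far ones at most $3te^{-\Lambda/3}$. The flow thus stays in $K_{\mathcal A}$.

In the coordinates $y_{\mathcal A}$, the divergence of the flow is

$$-\sum_{j\in\mathcal A\setminus\{i\}}\Big(v_j+y_j\frac{\partial v_j}{\partial y_j}\Big)\ge-|v|,$$

because $\partial v_j/\partial y_j=-[(M_{\mathcal A}+X)^{-1}]_{jj}\,v_j\le0$. Together with (S6), this shows that the image of $\mathcal G_{\mathcal A}$ has probability at least $e^{-4Bt}\,{\rm Prob}(\mathcal G_{\mathcal A})\ge\frac12{\rm Prob}(\mathcal G_{\mathcal A})$.

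The images at times $0,\delta,2\delta,\ldots$ are disjoint, since $\dot y_i=1$. There are at least $\delta^{-1/2}$ of them, and the sets $K_{\mathcal A}$ are disjoint. Hence $\sum_{\mathcal A}{\rm Prob}(\mathcal G_{\mathcal A})\le2\sqrt\delta$. Adding the excluded cases through (S5) and Step 2 gives

$$2\sqrt\delta+\frac{\delta+(2R+1)^D\sqrt\delta}{g}+e^{-c\Lambda}\le\delta^{1/3}.\qquad\square$$

*Proof of Theorem 1.* By Lemma 1, the probability that $m$ given successive touches of a block all end with $y_i<\delta$ is at most $\delta^{m/3}\le\mathcal N^{-2D-4}$. There are at most $\mathcal N^{2D+2}$ choices of the block and of the first touch. With probability at least $1-1/\mathcal N$, no such sequence occurs and (S1) holds. We work on this event, and set $T=\epsilon/k$.

(a) Suppose that a hypocenter $i$ was touched at least $m$ times during the preceding drive $T$. One of the last $m$ touches ended with $y_i\ge\delta$, and left $x_i\ge\eta\delta$ by Eq. (2). Each later touch preserved at least a fraction $\Theta$ of the gap, and the drive removed at most $kT=\epsilon$ in total. The present gap is then at least $\Theta^{m-1}\eta\delta-\epsilon>0$, a contradiction. So there were fewer than $m$ touches, and they leave a free interval of length at least $T/m$.

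(b) Equations (1) and (S1) give $\|\Delta h\|\le\Lambda/\eta^2$. By (S3),

$${\rm osc}\,h\le\Omega:=CL^2\Lambda/\eta^2,\qquad {\rm osc}\,u\le2\Omega.$$

The hypothesis $kL^2\le\epsilon^2$ gives $m^2\Omega/T\le Cm^2\Lambda\epsilon/\eta^2=o(1)$.

Cut the run into windows of length $T$. In a window that contains avalanches, let $i$ be a hypocenter of the last one, and $\mathcal J$ the set of avalanches of the window that move $i$. The argument for (a) gives $|\mathcal J|\le m$. Comparing the advance of the center of mass with that of $i$,

$$\sum_{\rm window}\bar u\le\sum_{\mathcal J}u_i+2\Omega\le\sum_{\mathcal J}\bar u+2(m+1)\Omega.$$

Avalanches with $\bar u<T/m^2$ therefore advance the center of mass by at most $T/m+2(m+1)\Omega=(1+o(1))T/m$ per window. By (S1), the total advance is $(1+o(1))W$. These avalanches thus carry at most a fraction $2/m$ of the slip.

Every other avalanche lowers $F$ by $k\bar u\ge\epsilon/m^2$. It moves all blocks, because $\bar u>2\Omega\ge{\rm osc}\,u$. This also gives the lower bound in Eq. (4). The upper bound follows from $ku\le\Lambda$. $\square$

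## III. STRONG RELAXATION

Set $b=\eta^{2/5}$, $\theta=\eta^{3/10}$ and $P=kM^{-1}$. The matrix $P$ is nonnegative, with unit row and column sums. The hypothesis on $\eta$ gives $b/\theta\le\Lambda^{-D-3}$.

*The overdamped state.* Let $\xi=MH$, so that $P\xi=kH$. Since $MH\ge0$ implies $H\ge0$, the field $H$ is the avalanche started from zero gaps. By Sec. I, both $\xi$ and $kH$ lie in $[0,\Lambda]$ outside a negligible event. Then $\|\Delta H\|\le\Lambda$, and (S3) proves condition (5) when $kL^\alpha\le\eta^4/\Lambda^2$.

Let $c_0=g/(2e)$. Applying (S4) to the simplex $\{\xi\ge0,\ \bar\xi\le c_0\}$ gives

$${\rm Prob}\,(\bar\xi\le c_0)\le\frac{(c_0N)^N}{N!\,kg^{N-1}}\le\frac{2^{-N}}{k}, \tag{S8}$$

which is negligible.

Call an avalanche *small* if $\max u\le\theta$, and *large* otherwise.

**Lemma 2.** *Suppose that all gaps are at most $b$ when an avalanche starts. Whatever the history, it is small with probability at most $\theta$. Given that it is large, up to an error $C\mathcal N^{-3}$ in probability, it moves all blocks and $y$ has the law of $\xi$.*

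*Proof.* A small avalanche requires a first jump of at most $\theta$. This gives the first claim.

Next, a block $i$ with $u_i>\theta$ forces every $j$ with $|i-j|_\infty\le\Lambda$ to move. Suppose instead that $u_j=0$.

- For $\alpha<2$, stability of $j$ gives $G_{ij}u_i\le b$.
- For $\alpha=2$, integrating $Mu\ge-b$ gives $u\ge e^{-kt}p_tu-bt$. Evaluate this at $j$ with $t=\Lambda^2$, and use (S2).

In both cases $u_i\le Cb\Lambda^{D+2}<\theta$, a contradiction.

Tile the lattice with boxes of sides between $\Lambda/5$ and $\Lambda/2$. Outside a negligible event, each box contains a block whose next well is farther than $\theta$. A slip above $\theta$ then spreads from each box to the adjacent ones, so a large avalanche moves every block.

To identify $y$ we use the statistical tilt symmetry [13]. Measure the wells from the current positions, and complete them with independent Poisson wells on the negative axis. Let $u^*$ be the lowest field of wells with $x+Mu^*\ge0$. Shifting the wells of each block $j$ by $(M^{-1}x)_j$ preserves their law. Hence $u^*$ is distributed as $H-M^{-1}x$, and $x+Mu^*$ as $\xi$. By Eqs. (5) and (S8), except with probability $2\mathcal N^{-3}$,

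$$u^*\ge(c_0-\eta^4-b)/k>\theta\quad\text{everywhere}.$$

Then $u^*$ is admissible, so $u\le u^*$. If all blocks move, minimality of $u^*$ also gives $u\ge u^*$.

Finally, whether the avalanche is small depends only on the wells in $(0,\theta]$. Resample these wells independently, and let $\tilde u$ be the resulting version of $u^*$. It has the law of $u^*$ and is independent of the small or large outcome. When $u^*$ and $\tilde u$ both exceed $\theta$ everywhere, each uses only wells common to the two samples, so they coincide. $\square$

**Lemma 3.** $\|(1-P)^j\|\le2e(j+1)$ *for all* $j\ge0$.

*Proof.* For complex $|z|<1$ and $\kappa=k/(1-z)$,

$$\sum_{j\ge0}z^j(1-P)^j=\frac{1-z\kappa(\kappa-\Delta)^{-1}}{1-z}.$$

Since $p_t$ is a contraction, $\|(\kappa-\Delta)^{-1}\|\le1/{\rm Re}\,\kappa$. The right side therefore has norm at most $2/(1-|z|)$. For $j\ge1$, apply Cauchy's estimate on the circle $|z|=j/(j+1)$. $\square$

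*Proof of Theorem 2.* We show by induction that all gaps are at most $b$ at the start of each of the first $\mathcal N$ avalanches. This holds for the first one, because the interface is flat.

As long as it holds, Lemma 2 couples the final gaps of the large avalanches to independent copies $\xi^{(1)},\xi^{(2)},\ldots$ of $\xi$. Write $\hat f=f-\bar f$ and $J=\lceil1/\eta\rceil$. Outside an event of probability $C\mathcal N^{-2}$, the coupling succeeds and the following hold.

1. Each copy satisfies $\|P\hat\xi^{(n)}\|\le\eta^4$, $\bar\xi^{(n)}>c_0$ and $\|\xi^{(n)}\|\le\Lambda$. This follows from Eqs. (5), (S8) and (S1).

2. For every $n$, $\|\eta\sum_{j=0}^{n-1}\Theta^j\hat\xi^{(n-j)}\|\le\sqrt\eta\,\Lambda^{3/2}$. To see this, replace $\xi$ by zero when $\|\xi\|>\Lambda$. Translation invariance gives $\mathbb E\,\hat\xi_i=0$. Hoeffding's inequality then bounds the failure probability at each block by $2e^{-\Lambda/2}$.

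3. At most $\Lambda$ small avalanches occur in a row, and at most $3\theta J$ among any $J$ consecutive avalanches. This follows from Lemma 2 and Chernoff's bound, since $\theta J\ge\Lambda$.

Let $x^{(n)}$ be the gaps at the start of the $n$th large avalanche. Its slip obeys $ku=P(\xi^{(n)}-x^{(n)})$, and the drive does not change $\hat x$. Equation (2) therefore becomes linear:

$$\hat x^{(n+1)}=\Theta(1-P)\hat x^{(n)}+(\eta+\Theta P)\hat\xi^{(n)}+\hat s^{(n)}. \tag{S9}$$

Here $s^{(n)}$ is the sum of $ku-\eta\Delta u$ over the intervening small avalanches, and $\hat x^{(1)}=\hat s^{(0)}$.

Each small avalanche contributes at most $2\eta\theta$ to $\|s^{(n)}\|$. Since $P\Delta=k(P-1)$, it contributes at most $3k\theta$ to $\|Ps^{(n)}\|$. Item 3 then gives

$$\|P\hat s^{(n)}\|\le6k\theta\Lambda\le\eta^4,\qquad \sum_j\Theta^j\|\hat s^{(n-j)}\|\le\sum_{l\ge0}\Theta^{lJ/2}\,(3\theta J)(4\eta\theta)\le C\theta^2.$$

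The second bound groups past avalanches into stretches of $J$, each containing at least $J/2$ large ones.

Applying $P$ to (S9) gives $P\hat x^{(n+1)}=\Theta(1-P)P\hat x^{(n)}+O(\eta^4)$. By Lemma 3,

$$\|P\hat x^{(n)}\|\le C\eta^4\sum_j(j+1)\Theta^j\le C\eta^2.$$

Inserting this in (S9) gives

$$\hat x^{(n+1)}=\Theta\hat x^{(n)}+\eta\hat\xi^{(n)}+\hat s^{(n)}+O(\eta^2).$$

Summing the recursion and using item 2,

$$\|\hat x^{(n+1)}\|\le\sqrt\eta\,\Lambda^{3/2}+C\theta^2+C\eta\le b/2.$$

The same bound holds before each small avalanche, with a partial sum in place of $s^{(n)}$. When an avalanche starts, $\min x=0$, so $\max x\le2\|\hat x\|\le b$. This closes the induction.

Each large avalanche thus starts at $F\ge\sigma^{\rm th}-b$ and stops at $F=\sigma^{\rm th}-\bar\xi^{(n)}<\sigma^{\rm th}-c_0$. The total load is $kW\ge\Lambda^2$, so the run contains at least one and at most $CkW$ large avalanches. By item 3 it contains fewer than $\mathcal N$ avalanches in all, and the induction covers it entirely. This proves (a)–(c).

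Finally, large avalanches have $(c_0-b)N/k\le S\le\Lambda N/k$. Each string of small ones has total size at most $\Lambda\theta N\le N$. The bounds on $S_{\max}$ follow. $\square$
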